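\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,slashed}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\D}{\slashed{D}}
\newcommand{\hk}{\mathbin{\lrcorner}}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\Smin}{\mathrm{Scal}^g_{\min}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\kr}{\mathcal{R}}
\newcommand{\TM}{\mathcal{T}M}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Optimal eigenvalue estimates with torsion]{Optimal eigenvalue estimates for Dirac operators with non-vanishing parallel torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On compact spin manifolds with non-zero parallel skew torsion, we determine in every dimension the best lower bound for the square of the cubic Dirac operator in terms of the two quantities that enter the universal estimate. It is attained by products of a round $3$-sphere with a torus or a sphere. For $n\geq7$ we improve the twistorial estimate of Agricola, Becker-Bender and Kim, replacing Friedrich's coefficient $\frac{n}{4(n-1)}$ by $\frac{n-3}{4(n-4)}$. We also find the optimal coefficient for torsion of prescribed rank.
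\end{abstract}
\maketitle

\section{Introduction \& summary}

Let $(M^n,g)$ be a compact connected Riemannian spin manifold with a metric connection $\nabla=\nabla^g+\frac12T$ whose torsion $T$ is a parallel $3$-form. Sasakian, nearly K\"ahler and nearly parallel $G_2$-manifolds carry such connections, and so do naturally reductive spaces. We study the eigenvalues $\lambda$ of $\D^2$, where
\[
\D=D^g+\tfrac14T
\]
is the operator considered by Bismut \cite{Bi89} and Kostant \cite{Ko99}. Write $t$ for the length of $T$ and $\mu$ for its operator norm on spinors.

Two bounds are known that need no further hypothesis. One is the universal estimate $\lambda\geq\frac14\Smin+\frac18t^2-\frac14\mu^2$ of Agricola and Friedrich \cite{AF04}. The other is the twistorial estimate of Agricola, Becker-Bender and Kim \cite[Cor.~3.2]{ABK13},
\[\tag{$*$}
\lambda\ \geq\ \frac{n}{4(n-1)}\Smin+\frac{n(n-5)}{8(n-3)^2}\,t^2-\frac{n(n-4)}{4(n-3)^2}\,\mu^2 ,
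\]
whose limiting spinors were examined further in \cite{Ch16}. Other bounds concern particular structures \cite{AFK08,Ka10}, local products \cite[Thm.~7.1]{ABK13} and split holonomy \cite{AK14}.

The leading coefficient in $(*)$ is Friedrich's \cite{Fr80}. A non-zero parallel torsion reduces the holonomy, however, and in the Riemannian case such reductions are known to increase this coefficient \cite{Ki86,Ki90,AGI98,Al07}. We show that the same happens here, and we determine by how much.

For $T\neq0$ and $n\geq7$, Theorem \ref{main} gives a bound $\beta(k)$ for each real $k\geq n-3$. The value $k=n$ is $(*)$, and the best choice of $k$ is strictly better than $(*)$ for all but one value of $\Smin$. The decisive range is $n-3\leq k<n$. To describe the outcome, put
\[
S:=\Smin-\tfrac12(\mu^2-t^2),\qquad
S_*:=\frac32\Big(\frac{n-4}{n-6}\Big)^2\mu^2\ \ (n\geq7),\qquad S_*:=\infty\ \ (n\leq6).
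\]
The number $S$ is the least eigenvalue of $\Scal^g+\frac12dT$, and the universal bound is $S/4-\mu^2/8$. Corollary \ref{opt} states that, for all $n\geq3$ and $T\neq0$,
\[\tag{$**$}
\lambda\ \geq\ \begin{cases}
\dfrac1{16}\big(\sqrt{6S}-\mu\big)^2 & \text{if }\ \mu^2/6\leq S\leq S_*,\\[2mm]
\dfrac{n-3}{4(n-4)}\,S-\dfrac{n-3}{8(n-6)}\,\mu^2 & \text{if }\ S\geq S_*,
\end{cases}
\]
and that \emph{equality is attained for every $n$, every $\mu>0$ and every $S\geq\mu^2/6$}. Thus $(**)$ is the optimal bound in terms of $S$ and $\mu$. Its first line was obtained in \cite{AFK08} for $n=4$ and $S\leq\frac32\mu^2$. For large scalar curvature we also get the optimal bound in terms of $\Smin$ and $t$ alone (Corollary \ref{large}). In Section \ref{sec.disc} we show that equality for $S>S_*$ forces the universal cover to be the product of a round $S^3$ and a manifold with a real Killing spinor.

These extremal manifolds have torsion of rank $3$. In Section \ref{sec.rank} we find the optimal coefficient of the scalar curvature for each given rank, apart from finitely many cases with $n\leq11$. For non-degenerate torsion it is at least $\frac{n+1}{4(n-1)}$.

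Several of our tools have predecessors. Testing with polynomials in $T$ goes back to \cite{AFK08}, and choosing an eigenspinor of extremal algebraic type is Kirchberg's idea \cite{Ki86}. Partial Dirac operators were used in \cite{Al07,ABK13,AK14}; in Section \ref{sec.red} we use them with no condition on the position of $T$. The curvature bounds of Appendix \ref{app} are quantitative forms of a principle from \cite{CS04,CMS21}: much of the curvature of $\nabla$ is dictated by its torsion.

\section{Review of the Schr\"odinger-Lichnerowicz formula}

From now on $n\geq3$, $T\neq0$ and $\nabla T=0$. We write $|\cdot|$ for pointwise norms, $\|\cdot\|$ for the $L^2$-norm and $(\cdot,\cdot)$ for the real part of the $L^2$-product. Skew endomorphisms $Z$ are identified with $2$-forms, and $Z_*$ is the induced derivation on forms. For a $3$-form $\Theta$ put $\sigma_\Theta=\frac12\sum(e_i\hk\Theta)\wedge(e_i\hk\Theta)$. In the Clifford algebra, where $X^2=-|X|^2$, one has \cite[App.~C]{ABK13}
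\begin{equation}\label{alg}
\begin{gathered}
X\Theta+\Theta X=-2X\hk\Theta,\qquad \sum e_i(e_i\hk\Theta)=3\Theta,\\
\Theta^2=|\Theta|^2-2\sigma_\Theta,\qquad \sum(e_i\hk\Theta)^2=-\Theta^2-2|\Theta|^2 .
\end{gathered}
\end{equation}
The normalized trace of $T^2$ is $t^2$. Hence $\delta:=\mu^2-t^2\geq0$, with equality only if $\sigma_T=0$.

The curvature $\kr$ of $\nabla$ is pair symmetric, its scalar curvature is $\Scal^g-\frac32t^2$, and its Bianchi identity reads \cite[App.~B]{ABK13}
\begin{equation}\label{bianchi}
\mathop{\mathfrak S}_{X,Y,Z}\kr(X,Y,Z,V)=\sigma_T(X,Y,Z,V)=\mathop{\mathfrak S}_{X,Y,Z}g(T(X,Y),T(Z,V)).
\end{equation}
A parallel isometry of $\TM$ commutes with every $\kr(X,Y)$. By pair symmetry it preserves $\kr$, and therefore \emph{it preserves $\sigma_T$}.

Eigenvalues persist on finite covers, so we assume that the closure of the holonomy group of $\nabla$ is connected. Let $\h\subset\so(n)$ be its Lie algebra; then `parallel' means `$\h$-invariant'. For a parallel distribution $W$, \eqref{bianchi} gives
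\begin{equation}\label{mixed}
\kr(X,Y,Z,V)=\sigma_T(X,Y,Z,V)\qquad\text{for } X,Y\in W,\ \ Z,V\perp W .
\end{equation}
We put $\Scal_W=\sum\kr(e_i,e_j,e_j,e_i)$, summed over a frame of $W$. For a parallel orthogonal splitting $\TM=\bigoplus W_j$ we then have $\Scal^g+\frac12t^2=\sum\Scal_{W_j}+2t^2$.

Two elementary facts will be used repeatedly. On an irreducible $W$, a non-zero parallel skew endomorphism is a multiple of a complex structure. If $J$ is an orthogonal complex structure on $W$ and $J_*\Theta=0$, then $\Theta$ has no component of odd degree in $W$, because $e^{\pi J}=-\mathrm{Id}_W$.

The Dirac operator of $\nabla$ is $D=\D+\frac12T$. The Schr\"odinger-Lichnerowicz formula \cite{Bi89,AF04} is
\begin{equation}\label{SL}
\D^2=\nabla^*\nabla+\tfrac14\big(\Scal^g+\tfrac12t^2-T^2\big).
\end{equation}
Fix an eigenvalue $\lambda$ of $\D^2$ with eigenspace $E$. Both $\D$ and $T$ preserve $E$. Put
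\[
R:=\Smin+\tfrac12t^2,\qquad \Gamma_k:=R-4\Big(1-\frac1k\Big)\lambda\quad(k>1).
\]
Upper bounds for $\Gamma_k$ are lower bounds for $\lambda$. By \eqref{SL}, each unit spinor $\psi\in E$ satisfies
\begin{equation}\label{basic}
\Gamma_k\ \leq\ \|T\psi\|^2-4\Big(\|\nabla\psi\|^2-\frac\lambda k\Big).
\end{equation}
We shall also use the following form of the Cauchy-Schwarz inequality:
\begin{equation}\label{CS}
\frac{\|u+v\|^2}{3}\ \geq\ \frac{\|u\|^2}{k}-\frac{\|v\|^2}{k-3}\qquad(k>3).
\end{equation}

\section{Estimates for manifolds with reducible holonomy}\label{sec.red}

Let $\TM=W_1\oplus\dots\oplus W_r$ be any parallel orthogonal splitting. Decompose
\[
T=\sum_jT_j+\sum_{i<j<l}C_{ijl},\qquad T_j=A_j+B_j,
\]
with $A_j\in\Lambda^3W_j$, $B_j\in\bigoplus_{l\neq j}W_j\wedge\Lambda^2W_l$ and $C_{ijl}\in W_i\wedge W_j\wedge W_l$. Let $\nabla^j$ be the restriction of $\nabla$ to directions in $W_j$, let $D_j=\sum_{e_i\in W_j}e_i\nabla_{e_i}$, and put $\D_j=D_j-\frac12T_j$. The operators $D_j$ and $\D_j$ are formally self-adjoint.

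\begin{lem}\label{dec}
The operators $\D_j$ and $T_j$ preserve $E$, and
\[
\D^2=\sum\D_j^2+\tfrac14\sum C_{ijl}^2,\qquad T^2=\sum T_j^2+\sum C_{ijl}^2 .
\]
\end{lem}
\begin{proof}
For $\eps\in\{\pm1\}^r$, let $U$ be the volume element of $\bigoplus_{\eps_j=-1}W_j$. It is parallel and unitary. Up to an overall sign, conjugation by $U$ acts on $W_j$ as $\eps_j$. Thus $U$ commutes with $\sigma_T$, hence with $T^2$ and, by \eqref{SL}, with $\D^2$. It follows that
\[
\pm U\D U^{-1}=\sum\eps_j\D_j-\tfrac12\sum\eps_i\eps_j\eps_lC_{ijl}
\]
has square $\D^2$ and preserves $E$. The characters $\eps_j$ and $\eps_i\eps_j\eps_l$ are pairwise distinct, so averaging over $\eps$ proves the claims for $\D$. The same argument applies to $T$.
\end{proof}

\begin{prop}\label{split}
Let $k>3$ be real with $\dim W_j\leq k$ for all $j$. For a unit spinor $\psi\in E$ put $x=\sum_j(|A_j|^2-\|A_j\psi\|^2)\leq t^2$. Then
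\[
\Gamma_k\ \leq\ \frac{k}{k-1}\|T\psi\|^2+\frac{2t^2}{(k-1)(k-3)}+\frac{4x}{(k-1)(k-3)^2}.
\]
\end{prop}
\begin{proof}
Fix $j$ and put $\Theta=\frac{A_j}{2(k-3)}+\frac{B_j}{2(k-1)}$. For $e_i\in W_j$ let $\chi_i=\nabla_{e_i}\psi+(e_i\hk\Theta)\psi$. We have $\sum_{e_i\in W_j}e_i(e_i\hk B_j)=B_j$, and the coefficients in $\Theta$ are chosen so that $\sum e_i\chi_i=\D_j\psi+k\Theta\psi$. Moreover, $D_j\Theta+\Theta D_j=-2\sum_{e_i\in W_j}(e_i\hk\Theta)\nabla_{e_i}$. Hence \eqref{alg} gives
\[
\frac1k\|\D_j\psi+k\Theta\psi\|^2\leq\sum\|\chi_i\|^2\leq\|\nabla^j\psi\|^2+2(D_j\psi,\Theta\psi)+\|\Theta\psi\|^2+2|\Theta|^2 .
\]
The terms $(\D_j\psi,\Theta\psi)$ cancel. Completing the square, we obtain
\begin{align*}
\frac{\|\D_j\psi\|^2}{k}-\|\nabla^j\psi\|^2
&\leq(T_j\psi,\Theta\psi)-(k-1)\|\Theta\psi\|^2+2|\Theta|^2\\
&=\frac{\|T_j\psi\|^2}{4(k-1)}-\frac{\|A_j\psi\|^2}{(k-1)(k-3)^2}+\frac{|A_j|^2}{2(k-3)^2}+\frac{|B_j|^2}{2(k-1)^2}\\
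&\leq\frac{\|T_j\psi\|^2}{4(k-1)}+\frac{|T_j|^2}{2(k-1)(k-3)}+\frac{|A_j|^2-\|A_j\psi\|^2}{(k-1)(k-3)^2}.
\end{align*}
Now sum over $j$ and apply Lemma \ref{dec} and \eqref{basic}.
\end{proof}

For $r=1$ and $k=n$ this is the twistorial estimate. In general it has the leading coefficient found in \cite[Thm.~7.1]{ABK13} and \cite{AK14}, without their hypotheses on $T$. The next lemma adapts Kirchberg's argument.

\begin{lem}\label{kirch}
Suppose that, for $j$ in some set of indices, $T_j=0$ and $W_j$ has a parallel orthogonal complex structure $J_j$ and complex dimension $p_j$. Then there is a unit spinor $\psi\in E$ with $\|\D_j\psi\|^2\leq2\lceil p_j/2\rceil\,\|\nabla^j\psi\|^2$ for all these $j$.
\end{lem}
\begin{proof}
The K\"ahler form of $J_j$ acts on spinors with eigenvalues $i(2q-p_j)$, $0\leq q\leq p_j$. These forms commute with each other. They also commute with $\sigma_T$, so they preserve $E$. Choose a joint eigenspinor $\psi\in E$, of type $(q_j)$, for which $\sum|2q_j-p_j|$ is maximal. Changing the sign of $J_j$ if necessary, assume $q_j\leq p_j/2$.

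Split $X\in W_j$ as $X^++X^-$, where $X^\pm$ changes $q_j$ by $\pm1$, and split $\D_j=D_j^++D_j^-$ accordingly. By Lemma \ref{dec}, $D_j^\pm\psi\in E$. Maximality gives $D_j^-\psi=0$, and also $D_j^+\psi=0$ if $q_j=p_j/2$. Finally, $\sum e_i^+(e_i^+)^*$ acts as $2(q_j+1)$ on spinors of type $q_j+1$. Hence $\|D_j^+\psi\|^2\leq2(q_j+1)\|\nabla^j\psi\|^2$.
\end{proof}

A large irreducible summand leaves few possibilities for the torsion.

\begin{lem}\label{big}
Let $\TM=W\oplus W'$ with $W$ irreducible, $\dim W\geq4$ and $\dim W'\leq3$. Then $T=A+B+A'$ with $A\in\Lambda^3W$, $B\in W'\wedge\Lambda^2W$ and $A'\in\Lambda^3W'$. If $B\neq0$, then either $W'$ is irreducible of dimension $3$, or $A=0$ and $W$ has a parallel complex structure.
\end{lem}
\begin{proof}
Since $\dim\Lambda^2W'<\dim W$, there is no invariant element in $W\otimes\Lambda^2W'$. Suppose that $B$ has a non-zero component along an irreducible $V\subset W'$ with $\dim V\leq2$.

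If $V=\mathbb R\xi$, then $\xi$ and $Z=\xi\hk B$ are parallel. The identity \eqref{bianchi}, with $\xi$ in the last slot, gives $Z_*A=0$. If $\dim V=2$, some central element of $\h$ acts non-trivially on $V$. Since it fixes $B$, its restriction $Z$ to $W$ is non-zero. This $Z$ is parallel, and again $Z_*A=0$. In both cases $Z$ is a multiple of a complex structure, so $A=0$.
\end{proof}

\section{The optimal eigenvalue estimate}\label{sec.main}

For $n\geq7$ and $\nu\neq0$ define
\[
\kappa(\nu)=n-\frac{(n-3)^2\nu^2}{(n-5)\nu^2+2t^2},\qquad h_k(\nu)=\nu^2+\frac{\nu^2}{k-\kappa(\nu)} .
\]
The function $\kappa$ decreases in $\nu^2$. We have $\kappa(t)=3$, $h_k(t)=\frac{k-2}{k-3}t^2$ and
\begin{equation}\label{hn}
h_n(\nu)=\frac{(n-1)(n-4)\nu^2+2t^2}{(n-3)^2}.
\end{equation}
Throughout this section, $m$ is an eigenvalue \emph{of largest modulus of $T$ on $E$}. We denote by $\Sigma_\nu$ the eigenbundles of $T$ and by $\pi$ the projection onto $\Sigma_m$.

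\begin{lem}\label{key}
Let $n\geq7$. Every eigenvalue $\nu\neq0$ of $T$ satisfies $0\leq\kappa(\nu)\leq1+2t^2/\nu^2$. If $m\neq0$, then
\[
\Gamma_k\leq h_k(m)\qquad\text{for all }k\geq n-5+2t^2/m^2 .
\]
\end{lem}
\begin{proof}
The map $\Phi(K)=-\sum e_iKe_i$ multiplies $q$-forms by $(-1)^q(n-2q)$. Thus
\[
\Phi(1)=n,\qquad\Phi(T)=-(n-6)T,\qquad\Phi(T^2)=(n-8)T^2+8t^2 .
\]
For symmetric $K$ we have $\sum|Ke_i\phi|^2=\langle\Phi(K^2)\phi,\phi\rangle$. If $K=1+c(T-\nu)$, then $\Phi(K^2)$ acts on $\Sigma_\nu$ as
\[
n-4c(n-3)\nu+4c^2\big((n-5)\nu^2+2t^2\big).
\]
The minimum over $c$ is $\kappa(\nu)$, and $c=1/(2\nu)$ gives $1+2t^2/\nu^2$. This proves the first claim. In particular $\kappa:=\kappa(m)<k$.

For $\nu=m$, let $K_0$ be the minimizer and let $K_1=(T+m)/(2m)$. On $\Sigma_{ym}$, the operator $\Phi(K_1^2)$ acts as
\[
\tfrac14\big((n-8)y^2-2(n-6)y+n\big)+2t^2/m^2 .
\]
For $n\geq7$ this decreases on $[-1,1]$, so there it is at most $n-5+2t^2/m^2\leq k$.

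Take a unit spinor $\psi\in E$ with $T\psi=m\psi$, and write $\D\psi=u+v$ with $u=\pi\D\psi$. Since $v\in E$, it has components only in bundles $\Sigma_{ym}$ with $-1\leq y<1$. We have $\pi e_i\D\psi=\pi(K_0e_iu+K_1e_iv)$. As $\Phi(K_0K_1)$ is a polynomial in $T$, the mixed term vanishes, and
\[
\sum\|\pi e_i\D\psi\|^2\leq\kappa\|u\|^2+k\|v\|^2=k\lambda-(k-\kappa)\|u\|^2 .
\]
Because $\nabla_{e_i}\psi\in\Sigma_m$, we have $\sum(\nabla_{e_i}\psi,\pi e_i\D\psi)=-(D\psi,\D\psi)=-\lambda-\frac m2(\psi,u)$. Therefore
\begin{equation}\label{int}
\|\nabla\psi\|^2-\frac\lambda k+\frac{m^2}{4(k-\kappa)}\ \geq\ \sum_i\Big\|\nabla_{e_i}\psi+\frac1k\pi e_i\D\psi\Big\|^2+\frac{k-\kappa}{k^2}\Big\|u+\frac{km\,\psi}{2(k-\kappa)}\Big\|^2 .
\end{equation}
The claim now follows from \eqref{basic}.
\end{proof}

Let $k\geq n-3$ and $\eta=2(t^2/m^2-1)$. The lemma gives $\kappa(m)\leq3+\eta$ and hence $\Gamma_{k+\eta}\leq\frac{k-2}{k-3}m^2$. Since $\Gamma_k\leq\Gamma_{k+\eta}+4\lambda\eta/k^2$, we obtain
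\begin{equation}\label{defect}
\Gamma_k\ \leq\ h_k(t)+(t^2-m^2)\Big(\frac{8\lambda}{k^2m^2}-\frac{k-2}{k-3}\Big).
\end{equation}
If $|m|\geq t$, Lemma \ref{key} already reaches $k=n-3$. The opposite case needs the holonomy. Put
\[
s:=\frac{3t^2}{n-3}+\frac{(n-2)(n-3)}{3}\,\delta .
\]

\begin{prop}\label{small}
Let $n\geq7$ and $|m|<t$. Then $\Gamma_k\leq h_k(t)$ for all $k\geq n$. Moreover, either this inequality holds for all $k\geq n-3$, or $\Gamma_2\leq\frac32t^2+\frac12s$.
\end{prop}
\begin{proof}
Let $k\geq n-3$ and $\epsilon=t^2-m^2>0$. Take a unit spinor $\psi\in E$ with $T\psi=m\psi$. For a splitting with summands of dimension at most $k$, Proposition \ref{split} reads
\begin{equation}\label{dagger}
\Gamma_k\ \leq\ h_k(t)-\frac{k\epsilon}{k-1}+\frac{4x}{(k-1)(k-3)^2}.
\end{equation}
So $\Gamma_k\leq h_k(t)$ if $4x\leq k(k-3)^2\epsilon$, and in particular if $x\leq\epsilon$. The trivial splitting has $x=\epsilon$, which settles $k\geq n$.

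Now split $\TM$ into irreducible summands. Let $W$ be one of largest dimension $w$, and put $W'=W^\perp$. For $w\geq n-3$ we use the notation of Lemma \ref{big}.

\smallskip
(a) \emph{$w\leq n-4$.} If $w\leq4$, every $\sigma_{A_j}$ vanishes and $x=0$. Otherwise $n\geq9$ and $k\geq6$. Since $x\leq t^2$, we may assume $54\epsilon<4t^2$, that is, $m^2>\frac{25}{27}t^2$. If $\lambda\leq4t^2$, then $8\lambda<k^2m^2$, and \eqref{defect} gives $\Gamma_k\leq h_k(t)$. If $\lambda>4t^2$, we apply \eqref{dagger} with $k-1\geq w$ in place of $k$:
\[
\Gamma_k=\Gamma_{k-1}-\frac{4\lambda}{k(k-1)}\leq h_k(t)+t^2\Big[\frac1{(k-3)(k-4)}+\frac4{(k-2)(k-4)^2}-\frac{16}{k(k-1)}\Big].
\]
For $k\geq6$ the first two fractions are at most $\frac{5}{k(k-1)}$ and $\frac{15}{2k(k-1)}$, so the bracket is negative.

\smallskip
(b) \emph{$w=n-3$.} For the splitting $W\oplus W'$ we have $x=|A|^2-\|A\psi\|^2$. If $\sigma_A=0$, then $x=0$. If $B=0$, then $T^2=A^2+|A'|^2$ and $x=\epsilon$. In the remaining case, $W'$ is irreducible by Lemma \ref{big}, and Lemmas \ref{A1} and \ref{A2} give
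\[
\Scal_W+\Scal_{W'}\leq\frac{n-3}3\,\delta+2t\sqrt{3\delta}\leq\frac{3t^2}{n-3}+\frac43(n-3)\delta\leq s .
\]
Thus $R\leq2t^2+s$. By \eqref{SL} we also have $R\leq4\lambda+t^2$. The mean of these two inequalities is $\Gamma_2\leq\frac32t^2+\frac12s$.

\smallskip
(c) \emph{$w\geq n-2$ and $B\neq0$.} By Lemma \ref{big}, $T=B$ and $W$ is complex, of complex dimension $p\leq(n-1)/2$. In particular $2\lceil p/2\rceil\leq k$. For the spinor $\phi\in E$ of Lemma \ref{kirch}, \eqref{CS} and Lemma \ref{dec} give
\[
\|\nabla\phi\|^2\geq\frac1k\|\D_W\phi\|^2+\frac13\big\|\D_{W'}\phi+\tfrac12T\phi\big\|^2\geq\frac\lambda k-\frac{\|T\phi\|^2}{4(k-3)} .
\]
Hence $\Gamma_k\leq\frac{k-2}{k-3}m^2\leq h_k(t)$.

\smallskip
(d) \emph{$w\geq n-2$ and $B=0$.} Here $T=A$, and $\sigma_A\neq0$ because $m^2\neq t^2$. By Lemma \ref{A1}, $\Scal_W\leq\frac n3\delta\leq s$. Locally $M$ is a product whose factor tangent to $W'$ has no torsion and dimension at most $2$. Put $s'=\int\Scal_{W'}|\psi|^2$. The Lichnerowicz formula on that factor gives
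\[
\|\nabla^{W'}\psi\|^2+\tfrac14s'=\|D_{W'}\psi\|^2\leq2\|\nabla^{W'}\psi\|^2 .
\]
So \eqref{SL} yields $R\leq4\lambda+t^2-s'$, while the curvature bound yields $R\leq2t^2+s+s'$. Their mean is again $\Gamma_2\leq\frac32t^2+\frac12s$.
\end{proof}

\begin{thm}[Improved twistorial estimate]\label{main}
Let $M^n$ be a compact spin manifold with $\nabla T=0$ and $T\neq0$. If $n\geq7$, every eigenvalue $\lambda$ of $\D^2$ satisfies
\[
\lambda\ \geq\ \frac{k}{4(k-1)}\Big[\Smin+\frac12t^2-\mu^2-\frac{\mu^2}{k-\kappa(\mu)}\Big]\ =:\ \beta(k)
\]
for all real $k\geq n-3$, and $0\leq\kappa(\mu)\leq3$. If $n\leq6$, the same inequality holds for all $k>3$ with $\kappa(\mu)$ replaced by $3$.
\end{thm}
\begin{proof}
Let $n\geq7$. We must show $\Gamma_k\leq h_k(\mu)$. First we check that $h_k(\nu)$ increases for $\nu\geq t$. With $z=\nu^2/t^2\geq1$ we have
\[
-z\frac{d\kappa}{dz}=\frac{2(n-3)^2z}{((n-5)z+2)^2}\leq2,\qquad y:=\frac1{k-\kappa}\in(0,1].
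\]
Hence $dh_k/dz\geq t^2(1+y-2y^2)\geq0$.

If $|m|\geq t$, the claim therefore follows from Lemma \ref{key}. If $|m|<t$, Proposition \ref{small} leaves only the case $k<n$ with $\Gamma_n\leq h_n(t)$ and $\Gamma_2\leq\frac32t^2+\frac12s$. The last bound equals $h_n(t)+\frac{n-2}{2(n-3)}t^2+\frac{(n-2)(n-3)}6\delta$. Since $\Gamma_k=(1-c)\Gamma_n+c\,\Gamma_2$ with $c=\frac{2(n-k)}{k(n-2)}\in(0,1)$, we get
\[
\Gamma_k\leq h_n(t)+\frac{(n-k)t^2}{k(n-3)}+\frac{(n-k)(n-3)}{3k}\,\delta\leq h_n(t)+\frac{(n-k)t^2}{k(n-3)}+\delta .
\]
By \eqref{hn}, $h_n(\mu)\geq h_n(t)+\delta$. With $\kappa=\kappa(\mu)\geq0$ we also have
\[
h_k(\mu)-h_n(\mu)=\frac{n-k}{k-\kappa}\cdot\frac{(n-5)\mu^2+2t^2}{(n-3)^2}\geq\frac{(n-k)t^2}{k(n-3)} .
\]
Adding these inequalities gives $\Gamma_k\leq h_k(\mu)$.

Now let $n\leq6$. We must show $\Gamma_k\leq\frac{k-2}{k-3}\mu^2$. If all irreducible summands have dimension at most $3$, this is Proposition \ref{split} with $x=0$. Otherwise Lemma \ref{big} applies, with $\dim W'\leq2$. If $B\neq0$, then $\dim W=4$, and the argument in (c) above works unchanged. If $B=0$, then $T\in\Lambda^3W$. An irreducible module of dimension $4$ or $5$ has no non-zero invariant $3$-form, as one sees from its Hodge dual. So $\dim W=n=6$. No compact simple Lie algebra has this dimension, and Lemma \ref{A1} gives $R\leq2t^2+2\delta=2\mu^2$. Together with $R\leq4\lambda+\mu^2$, this yields $\Gamma_k\leq(1+\frac1k)\mu^2\leq\frac{k-2}{k-3}\mu^2$.
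\end{proof}

\begin{cor}[Optimal eigenvalue estimate]\label{opt}
Let $M^n$ be a compact spin manifold, $n\geq3$, with $\nabla T=0$ and $T\neq0$. Then every eigenvalue of $\D^2$ satisfies $(**)$. For each $n$, each $\mu>0$ and each $S\geq\mu^2/6$, equality holds on $S^3\times\mathbb T^{n-3}$ or on $S^3\times S^{n-3}$, with suitable radii and $T=\mu\,\mathrm{vol}_{S^3}$.
\end{cor}
\begin{proof}
Since $\kappa(\mu)\leq3$, Theorem \ref{main} implies
\[
\lambda\geq\frac{k}{4(k-1)}S-\frac{k}{8(k-3)}\mu^2 .
\]
For $k=n-3$ this is the second line of $(**)$. If $\frac32\mu^2<S\leq S_*$, choose $k$ with $S=\frac32\big(\frac{k-1}{k-3}\big)^2\mu^2$; this gives the first line.

If $S\leq\frac32\mu^2$, we may assume $2\sqrt\lambda<\mu$. Take a unit spinor $\psi\in E$ with $T\psi=m\psi$, and let $c\geq0$. Expanding $\sum\|\nabla_{e_i}\psi-c(e_i\hk T)\psi\|^2\geq0$ gives
\[
\|\nabla\psi\|^2\geq c\big(m^2-2|m|\sqrt\lambda\big)-c^2(m^2+2t^2).
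\]
By \eqref{SL},
\[
\tfrac14R\leq\lambda+\big(\tfrac12-c\big)^2m^2+2c|m|\sqrt\lambda+2c^2t^2 .
\]
Replace $|m|$ and $t$ by $\mu$, and put $c=(\mu-2\sqrt\lambda)/(6\mu)$. The result is $6S\leq(4\sqrt\lambda+\mu)^2$.

For the examples, note that $\mu=t$ and $S=\Scal^g$. A round $S^3$ of scalar curvature $S_1$ has the Dirac eigenvalues $\pm\frac14\sqrt{6S_1}$. So $\frac1{16}(\sqrt{6S_1}-\mu)^2$ is an eigenvalue of $\D^2$ on it. On a product, such eigenvalues add. For $S\leq S_*$, take $S_1=S$ and a flat torus with parallel spinors. For $S>S_*$, take $S_1=S_*$ and a sphere $S^{n-3}$ of scalar curvature $S-S_*$, which contributes $\frac{n-3}{4(n-4)}(S-S_*)$.
\end{proof}

\begin{cor}[Large scalar curvature]\label{large}
If, in addition, $n\geq7$ and $\Smin\geq n^2\mu^2$, then
\[
\lambda\ \geq\ \frac{n-3}{4(n-4)}\Smin-\frac{n-3}{8(n-6)}\,t^2 ,
\]
with equality on $S^3\times S^{n-3}$ for suitable radii.
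\end{cor}
\begin{proof}
The claim is $\Gamma_{n-3}\leq h_{n-3}(t)$. By \eqref{SL}, $4\lambda\geq(n^2-1)\mu^2$. If $|m|\geq t$, the last bracket in \eqref{defect} is therefore non-negative, and we are done. If $|m|<t$, only the second alternative of Proposition \ref{small} remains. In that case
\[
\Gamma_{n-3}\leq\Gamma_4=\Gamma_2-\lambda\leq\tfrac16n^2\mu^2-\lambda\leq0 .
\]
The examples are those of Corollary \ref{opt}.
\end{proof}

\section{Discussion of the estimate}\label{sec.disc}

\subsection*{Comparison with the known estimates}
Let $n\geq7$. By \eqref{hn}, $\beta(n)$ is the right-hand side of $(*)$, and $\beta(k)$ tends to the universal bound as $k\to\infty$. The value $k=n$ is interior to the admissible range, and $\beta'(n)=0$ only if
\[
R=h_n(\mu)+\frac{n(n-1)\mu^2}{(n-\kappa(\mu))^2}.
\]
For every other value of $\Smin$, Theorem \ref{main} is strictly stronger than $(*)$.

The hypothesis of Corollary \ref{large} has the right order in $n$. A nearly parallel $G_2$-manifold $N^7$ has $\mu^2=7t^2$, $\Scal^g=\frac{27}2t^2$, and the eigenvalue $\frac74t^2$. Hence $N^7\times S^{n-7}$ has the eigenvalue $\frac74t^2+\frac{n-7}{4(n-8)}(\Scal^g-\frac{27}2t^2)$. For $\Scal^g=n^2t^2$ and large $n$, this violates the inequality of that corollary.

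We do not claim that $\sup_k\beta(k)$ is optimal for each triple $(\Smin,t,\mu)$ separately. That finer problem is left open.

\subsection*{The equality case}
\begin{thm}\label{equal}
Let $n\geq7$ and $S>S_*$, and suppose that equality holds in $(**)$. Then the universal cover of $M$ is $S^3\times N^{n-3}$, where $S^3$ is round of scalar curvature $S_*$, $T=\pm\mu\,\mathrm{vol}_{S^3}$, and $N$ carries a real Killing spinor. Conversely, every such product attains equality.
\end{thm}
\begin{proof}
The converse follows as in Corollary \ref{opt}. Assume equality and put $k=n-3$. By Theorem \ref{main}, $\kappa(\mu)=3$, so $\sigma_T=0$ and $T^2=t^2$. Then $X\hk T$ commutes with $T$, and $\hat X:=X+t^{-2}(X\hk T)T$ is the part of $X$ that anticommutes with $T$.

Both sides of \eqref{int} vanish for every unit eigenspinor of $T$ in $E$. By linearity, all $\psi\in E$ satisfy
\[
\nabla_X\psi=-\frac{(X\hk T)\psi}{2(k-3)}-\frac1k\hat XL\psi,\qquad L:=\D+\frac{kT}{2(k-3)} .
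\]
On a unit eigenspinor of $T$ we have $\|L\psi\|^2=\lambda-\frac{k^2t^2}{4(k-3)^2}$, which is positive because $S>S_*$. Choose $0\neq\Psi\in E$ with $L\Psi=kb\Psi$ and $b\neq0$. Then $\nabla_X\Psi=F(X)\Psi$, where $F(X)=-\frac{X\hk T}{2(k-3)}-b\hat X$. In particular $\Psi$ has no zeros.

Since $\sigma_T=0$, the torsion is the bracket of a compact Lie algebra $\z\oplus\s$ on each tangent space. Here $\z$ is the centre and $\s=\bigoplus\s_j$ is the sum of the simple ideals. Moreover $\h\subset\mathrm{ad}(\s)\oplus\so(\z)$.

Let $X\in\s$ and $Y$ be orthonormal with $T(X,Y)=0$. Then $X\wedge Y\perp\h$, so $\kr(X,Y)=0$ by pair symmetry. Hence $[F(X),F(Y)]\Psi=0$. The elements $\alpha=(X\hk T)/t$ and $\gamma=(Y\hk T)/t$ commute with $X$, $Y$ and $T$, so $[\hat X,\hat Y]\Psi=0$. Next,
\[
\hat X^2=-1-\alpha^2,\qquad\hat Y^2=-1-\gamma^2,\qquad\hat X\hat Y+\hat Y\hat X=-2\alpha\gamma .
\]
It follows that $[\hat X,\hat Y]^2=-4(1+\alpha^2+\gamma^2)$, and therefore
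\[
|(X\hk T)\Psi|^2+|(Y\hk T)\Psi|^2=t^2|\Psi|^2 .
\]
We average this identity over the adjoint group. For $X\in\s_j$ the first term becomes $3t_j^2|\Psi|^2/\dim\s_j$, where $t_j$ is the length of $T|_{\s_j}$. If $\s_j$ had rank at least $2$, we could take $Y\in\s_j$ and get $t^2\leq\frac68t_j^2$. So all $\s_j$ are $3$-dimensional. If $\z=0$, there are at least three of them, and $X\in\s_1$, $Y\in\s_2$ gives the contradiction $t^2=t_1^2+t_2^2$. So we can take $Y\in\z$, and this gives $t_1=t$.

Thus $T$ has rank $3$, and the universal cover splits as $M^3\times N$. Along $M^3$ we have $\nabla^g_X\Psi=-\frac{k-1}{4(k-3)}(X\hk T)\Psi$, and along $N$ we have $\nabla^g_X\Psi=-bX\Psi$. These are real Killing equations. The first one forces $M^3$ to be round, of scalar curvature $24\big(\frac{(k-1)t}{4(k-3)}\big)^2=S_*$.
\end{proof}

\section{Estimates for torsion of given rank}\label{sec.rank}

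The rank of $T$ is $d=n-\dim\ker T$, where $\ker T=\{X:X\hk T=0\}$. Thus $d=3$ or $d\geq5$. Put
\[
p(d)=\begin{cases}(d-1)/2&d\text{ odd},\\(d-4)/2&d\text{ even},\end{cases}\qquad
k(n,d)=\max\big\{n-d,\ 2\lceil p(d)/2\rceil\big\}.
\]
We have $k(n,d)\geq4$ except for finitely many pairs, all with $n\leq11$. We first need a bound for compact Lie groups; see \cite{Mi05} for exact formulas on symmetric spaces.

\begin{lem}\label{group}
On a compact simply connected simple Lie group $G$ with a bi-invariant metric, every eigenvalue of $(D^g)^2$ is greater than $\frac13\Scal^g$.
\end{lem}
\begin{proof}
Let $\varrho$ be the half sum of the positive roots, so that $\Scal^g=6|\varrho|^2$. By Parthasarathy's formula \cite{Pa72}, $(D^g)^2$ acts on the $G\times G$-type $V_\alpha\otimes V_\gamma$ as
\[
\tfrac12\big(|\alpha+\varrho|^2+|\gamma+\varrho|^2\big)-|\varrho|^2+\tfrac18\Scal^g\ \geq\ \tfrac14|\alpha+\gamma+2\varrho|^2-\tfrac14|\varrho|^2 .
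\]
The spin module is a multiple of $V_\varrho$ \cite{Ko97}. So this type occurs only if $V_\varrho\subset V_\alpha\otimes V_\gamma$, and then $\langle\alpha+\gamma,\varrho\rangle\geq|\varrho|^2$. The eigenvalue is therefore at least $2|\varrho|^2$. Equality would require $\alpha=\gamma=\varrho/2$, which is not integral.
\end{proof}

\begin{thm}[Optimal coefficient for given rank]\label{rank}
There is a constant $C_n$, depending only on $n$, with the following property. If $M^n$ is compact and spin, $\nabla T=0$, $T$ has rank $d>0$, and $k=k(n,d)\geq4$, then
\[
\lambda\ \geq\ \frac{k}{4(k-1)}\Smin-C_n\,t^2 .
\]
For each such pair $(n,d)$, the inequality fails with any larger coefficient of $\Smin$, whatever the constant.
\end{thm}
\begin{proof}
All implicit constants depend only on $n$. Split $(\ker T)^\perp$ into irreducible summands.

\smallskip
\emph{Step 1.} We show that each summand $W$ is of one of three types.
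\begin{enumerate}
\item[(i)] $\Scal_W\leq O(t^2)$.
\item[(ii)] $W$ has a parallel complex structure $J$ with $J_*T=0$, and $\dim_{\mathbb C}W\leq p(d)$.
\item[(iii)] $T\in\Lambda^3W\oplus\Lambda^3W^\perp$, and the factor of the universal cover tangent to $W$ is $3$-dimensional or a compact simple group with a bi-invariant metric.
\end{enumerate}
If $\dim W=1$, then $\Scal_W=0$.

Suppose that $W$ has a parallel complex structure $J$. If $J_*T\neq0$, Lemma \ref{A3} gives (i). If $J_*T=0$, then $T$ is even in $W$, so $V=(W\oplus\ker T)^\perp$ is non-zero. For (ii) it remains to exclude $\dim V=2$. In that case $T=\xi_1\wedge\omega_1+\xi_2\wedge\omega_2$, where $\omega_1,\omega_2\in\so(W)$ are linearly independent and commute with $J$. A parallel skew endomorphism of $W$ commuting with $J$ is a multiple of $J$. So the centre of $\h$ fixes both $\omega_a$, and hence acts trivially on $V$. Then the $\xi_a$ and $\omega_a$ are parallel. Both $\omega_a$ are thus multiples of $J$, a contradiction.

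In the remaining case $W$ has no parallel $2$-form, and $\h|_W$ is semisimple. If a simple ideal of $\h$ acts non-trivially on both $W$ and $W^\perp$, Lemma \ref{A3} gives (i). Otherwise $\h|_W$ is an ideal of $\h$ that acts trivially on $W^\perp$ and has no invariants in $W$ or $\Lambda^2W$. So $T$ has no mixed components, and the universal cover has a factor $N$ tangent to $W$, with torsion $A\neq0$.

By Lemma \ref{A1}, either (i) holds, or $W$ is the adjoint module of $\h|_W$ and $A$ is a Cartan form. In the latter case $\nabla^gA=0$, so the Riemannian curvature of $N$ takes values in $\h|_W$. If $\dim W>3$, the adjoint group is not transitive on the unit sphere. By Simons' theorem \cite{Si62}, an irreducible non-transitive holonomy system is symmetric, so this curvature is invariant under the adjoint group. It is therefore a multiple of $\mathrm{ad}_{[X,Y]}$, with a constant factor by Schur's lemma. Hence $N$ has non-positive scalar curvature, which gives (i), or is the compact group.

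\smallskip
\emph{Step 2.} Let $V$ now be the sum of the summands of type (i). Apply Section \ref{sec.red} to the splitting formed by $\ker T$, $V$ and the remaining summands. Let $\psi$ be the spinor of Lemma \ref{kirch} for the summands of type (ii). We claim that, for every member of the splitting,
\begin{equation}\label{each}
\|\D_j\psi\|^2\leq k\|\nabla^j\psi\|^2+O(t^2).
\end{equation}
For $\ker T$ and for $3$-dimensional summands of type (iii), this is the Cauchy-Schwarz inequality. For type (ii) it is Lemma \ref{kirch}.

For a group factor $G$, the partial Riemannian Dirac operator $D^g_j=\D_j-\frac14T_j$ preserves $E$. Restricting to a leaf shows that the eigenvalues of $(D_j^g)^2$ on $E$ are eigenvalues of $(D^g)^2$ on $G$. Lemma \ref{group} and the Lichnerowicz formula give $\|D_j^g\psi\|^2\leq c\|\nabla^{g,j}\psi\|^2$ with $c<4$. Only finitely many groups occur, so \eqref{each} follows.

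Finally, Step 1 shows that $T(V,V)\subset V$. Summing over a frame of $V$,
\[
D_V^2=(\nabla^V)^*\nabla^V+\sum_{i<j}e_ie_j\big(\kr^\Sigma(e_i,e_j)-\nabla_{T(e_i,e_j)}\big),
\]
where $\kr^\Sigma$ is the spinorial curvature. By pair symmetry, \eqref{bianchi} and \eqref{mixed}, the curvature term is $\frac14\Scal_V+O(t^2)$. Hence $\|D_V\psi\|^2\leq2\|\nabla^V\psi\|^2+O(t^2)$, and \eqref{each} follows.

Lemma \ref{dec} now gives $\lambda\leq k\|\nabla\psi\|^2+O(t^2)$, and \eqref{basic} proves the estimate.

\smallskip
\emph{Step 3.} Put $p=p(d)$ and $k'=2\lceil p/2\rceil$. Let $Q=\mathbb{CP}^p$ for odd $p$, and $Q=\mathbb{CP}^{p-1}\times\mathbb T^2$ for even $p$. Then $(D^g)^2$ has the eigenvalue $\frac{k'}{4(k'-1)}\Scal^g$ on $Q$ \cite{Ki86,Ki90}. Scale the torus so that a multiple of the K\"ahler class is integral. Take the corresponding circle bundle, with fibres of length $\epsilon$ and the spin structure induced from $Q$.

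If $\theta$ is the unit vertical form, $T=\theta\wedge d\theta$ is a parallel torsion \cite{FI02} of rank $2p+1$ and length $O(\epsilon)$. Using lifted eigenspinors as test spinors, we see that the first eigenvalue satisfies $\limsup_{\epsilon\to0}\lambda/\Scal^g\leq\frac{k'}{4(k'-1)}$. For even $d$, multiply by a flat $\mathbb T^3$ with torsion $\epsilon\,\mathrm{vol}$; the rank is then $d$ in all cases.

If $k=k'$, multiply by $\mathbb T^{n-d}$ and let $\epsilon\to0$. If $k=n-d$, fix $\epsilon$, multiply by $S^{n-d}$ and let its radius tend to $0$. In both cases $t^2/\Scal^g\to0$ and $\limsup\lambda/\Scal^g\leq\frac k{4(k-1)}$.
\end{proof}

Unlike the constants of Section \ref{sec.main}, $C_n$ has not been optimized.

\appendix
\section{Curvature bounds in terms of the torsion}\label{app}

Let $W$ be an irreducible parallel distribution of dimension $w$. All indices refer to a frame of $W$. If $Q$ is a sum of tensors $\omega\otimes\omega$ with $\omega\in\Lambda^2W$, then \eqref{bianchi} gives
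\begin{equation}\label{contr}
\sum(\sigma_T)_{ijpq}Q_{ijpq}=\sum\kr_{ijpq}Q_{ijpq}+2\sum\kr_{jpiq}Q_{ijpq}.
\end{equation}
With $\tr$ the normalized trace on spinors, every $3$-form $A$ satisfies
\begin{equation}\label{trace}
4\langle\sigma_T,\sigma_A\rangle=\tr\big((T^2-t^2)A^2\big)\leq\delta|A|^2 .
\end{equation}

\begin{lem}\label{A1}
Let $A\in\Lambda^3W$ be parallel and non-zero. Then one of the following holds:
\begin{enumerate}
\item $\h|_W$ is simple, $W$ is its adjoint module, and $A$ is a multiple of the Cartan form, so that $\sigma_A=0$;
\item $\Scal_W\leq\frac w3\delta$.
\end{enumerate}
\end{lem}
\begin{proof}
Consider the equivariant map $W\to\h|_W$ that sends $X$ to the orthogonal projection of $X\hk A$. If it is non-zero, it identifies $W$ with a simple ideal. The complementary ideal then acts trivially on $W$, so it vanishes. The invariant $3$-forms on a simple Lie algebra are the multiples of the Cartan form, and (1) holds.

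If the map is zero, put $Q_{ijpq}=\sum_lA_{ijl}A_{pql}$. The first term on the right of \eqref{contr} vanishes, and the left-hand side is $8\langle\sigma_T,\sigma_A\rangle$. Since $A$ is parallel, $\sum(\kr(e_j,e_p)_*A)_{jql}A_{pql}=0$. Written out, this says
\[
2\sum\kr_{jpiq}Q_{ijpq}=\sum\Ric_{pi}A_{iql}A_{pql}=\frac6w|A|^2\,\Scal_W ,
\]
where the last step uses irreducibility. Now \eqref{trace} gives (2).
\end{proof}

\begin{lem}\label{A2}
In the setting of Lemma \ref{big}, let $W'$ be irreducible of dimension $3$, and let $B\neq0$. Then $\Scal_{W'}\leq2t\sqrt{3\delta}$.
\end{lem}
\begin{proof}
The map $\omega:W'\to\so(W)$, $\xi\mapsto\xi\hk B$, is equivariant, hence a homothety. Write $Z\in\h$ as $Z_W+Z_{W'}$, and choose a unit vector $\xi\in W'$ with $|Z\xi|=|Z_{W'}|$. From $\omega(Z\xi)=[Z_W,\omega(\xi)]$ we get $|Z_{W'}|\leq2|Z_W|$. Apply this to $Z=\kr(\xi_a,\xi_b)$ for a frame $\xi_a$ of $W'$. By \eqref{mixed} and \eqref{trace},
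\[
\Scal_{W'}\leq4\sum_{a<b}|\kr(\xi_a,\xi_b)_W|\leq4\sqrt3\,|\sigma_T|\leq2t\sqrt{3\delta}.\qedhere
\]
\end{proof}

\begin{lem}\label{A3}
Suppose that $W$ has a parallel complex structure $J$ with $J_*T\neq0$, or that a simple ideal of $\h$ acts non-trivially on both $W$ and $W^\perp$. Then $\Scal_W=O(t^2)$, with a constant depending only on $n$.
\end{lem}
\begin{proof}
Let $Z=\kr(X,Y)$ for unit vectors $X,Y\in W$. By \eqref{mixed}, $Z_{W^\perp}=O(t^2)$. We construct a non-zero invariant subspace $\mathfrak l\subset\so(W)$ such that
\begin{equation}\label{almost}
\langle Z_W,L\rangle=O(t^2),\qquad[Z_W,L]=O(t^2)\qquad\text{for all unit }L\in\mathfrak l .
\end{equation}

In the first case, let $\Theta=J_*T/|J_*T|$. The weights of $J$ are integers, and $\Theta$ has no component of weight zero, so $|J_*\Theta|\geq1$. Define $L_0\in\so(W)$ by $\langle L_0,L\rangle=\langle L_*\Theta,J_*\Theta\rangle$ for $L\in\so(W)$. Then $L_0$ is parallel, so it commutes with $Z_W$. Also $|L_0|\geq1/|J|$. Since $Z_*\Theta=0$, we have $\langle Z_W,L_0\rangle=O(t^2)$. Take $\mathfrak l=\mathbb RL_0$.

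In the second case, write $Z=Z_1+Z_2$, with $Z_1$ in the given ideal and $Z_2$ commuting with it. On both $W$ and $W^\perp$, the element $Z_2$ is orthogonal to the ideal. So $Z_1=O(t^2)$ on $W^\perp$. Only finitely many simple Lie algebras and representations occur in dimension at most $n$, so $Z_1=O(t^2)$ on $W$ as well. Let $\mathfrak l$ be the image of the ideal in $\so(W)$.

Now insert $Q=L\otimes L$ into \eqref{contr}. By \eqref{almost}, the first term on the right is $O(t^2)$, and
\[
\sum\kr_{jpiq}L_{ij}L_{pq}=-\sum g\big(\kr(e_j,e_p)Le_j,Le_p\big)=-\mathrm{trace}_W(L^2\,\Ric)+O(t^2).
\]
Sum over an orthonormal basis of $\mathfrak l$. Since $W$ is irreducible, $-\sum L^2=\frac{2\dim\mathfrak l}{w}\,\mathrm{Id}_W$, and the claim follows.
\end{proof}

\end{document}
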